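\documentclass[a4paper]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{xmps}{Examples}
\numberwithin{equation}{section}
\newcommand{\D}{\mathrm D}
\newcommand{\hD}{\widehat{\mathrm D}}
\newcommand{\hK}{\widehat K}

\title{Formal quantum confluence from a commutator\\ and a geometric sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

We give a short proof of the theorem of Le Stum and Quir\'os that quantum differential operators formally approximate every usual one, even at a root of unity.
The argument stays inside twisted Weyl algebras, where it comes down to one commutator and one geometric sum.
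It removes the divisibility hypothesis from the theorem and gives a necessary and sufficient condition for density.

\tableofcontents

\section*{Introduction}

Confluence is about recovering the derivative $\partial$ from the difference quotient $\partial_\sigma$ attached to a substitution $\sigma(x)=qx+h$.
In analysis, one lets $q$ tend to $1$ and $h$ to $0$.
Bernard Le Stum and Adolfo Quir\'os found in \cite{LQ} a formal version: one uses polynomials in $\partial_\sigma$ of growing degree and takes the limit in the module $\hD$ of formal series $\sum a_j\partial^j$.
When $q$ is a non trivial root of unity, a single $\sigma$ does not supply enough operators and its roots must be brought in.
The aim of this note is to prove their result by a direct computation.

Here is the statement.
Let $R$ be a $\mathbb Q$-algebra and $A$ an $R$-algebra with a compatible system of roots $\sigma_n$ of $\sigma$, and with a coordinate $x$ such that $\sigma_n(x)=q_nx+h_n$.
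Each $\sigma_n$ has a twisted Weyl algebra $\D_{\sigma_n}$.
If the quantum factorials $(n)_{q_n}!$ are invertible, these algebras form a direct system, whose limit $\D_{\underline\sigma}$ is the rooted Weyl algebra.
The main theorem of \cite{LQ} (theorem 9.13) provides a canonical map $\D_{\underline\sigma}\to\hD$.
It asserts that the image is dense if the system is infinite and $R$ is $\underline q$-divisible, which means that every quantum integer $(k)_{q_n}$ is zero or invertible.

The proof in \cite{LQ} builds twisted principal parts of all orders, establishes a quantum binomial theorem for their comultiplication, and dualizes to get a ring of twisted differential operators of infinite level.
This ring is compared with the Weyl algebra and, after completion, with its untwisted analog.
The transition maps come from a reduction to generic $q$ and $h$, and the conclusion from a discussion of quantum characteristics.
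We know of no other proof.
The later ultrametric confluence theorems of the same authors \cite{LQaff} and of Pierre Hou\'edry \cite{Houedry} also go through twisted operators of infinite level.

We replace these steps with two formulas.
Write $y:=\sigma(x)-x$ and $T:=1+y\partial_\sigma$.
The first formula is the commutator
\[
\partial_\sigma^kx-x\partial_\sigma^k=(k)_q\,(\partial_\sigma^{k-1}+y\partial_\sigma^k).
\]
It shows that the expansion of $\partial_\sigma^k$ in $\hD$ begins with $\frac{(k)_q!}{k!}\partial^k$, so that density is a matter of inverting a triangular matrix (proposition \ref{triangular}).
The second one gives the transition maps as geometric sums (proposition \ref{transition}):
\[
\partial_{\sigma^m}\longmapsto\frac1{(m)_q}\sum_{i=0}^{m-1}\partial_\sigma T^i.
\]
The main theorem (theorem \ref{main}) follows in a few lines.
It needs no divisibility hypothesis, and only a first order condition on the coordinate.
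We check along the way that our algebras and maps are those of \cite{LQ}.
We also recover the first confluence theorem of that paper (theorem \ref{first} below), although the main proof does not use it.

Several ingredients are not new.
The expansion of an operator by means of its iterated commutators with $x$ is due to Salvatore Pincherle (see \cite{PA}, and corollary 3.1 of \cite{Beauduin} for a modern account).
Kurbanov and Maksimov \cite{KM} showed that operators on polynomials over a field of characteristic zero can be expanded in any operator that lowers degrees by exactly one (see also \cite{DL}).
This already gives density for such a polynomial ring when no $(k)_q$ with $k>0$ vanishes.
The idea of comparing different twists through the values of operators on polynomials in $x$ is that of the formal density lemma of \cite{LQ}.
The commutator formula is proposition 6.6 there, and the element $T$ is taken from \cite{LQcalc}.
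Our contribution is to derive confluence from the commutator alone and to construct the direct system by geometric sums.
The only result that we use without proof is the existence and universal property of Ore extensions.

In all that follows, $R$ is a commutative $\mathbb Q$-algebra, $A$ is a commutative $R$-algebra and $\sigma$ is an $R$-algebra endomorphism of $A$.
Linearity over $A$ refers to multiplication on the left.
For $q\in R$, we set $(k)_q:=1+q+\cdots+q^{k-1}$ and $(k)_q!:=(1)_q\cdots(k)_q$, and we note that $(ml)_q=(m)_q(l)_{q^m}$.
Statements of \cite{LQ} are numbered as in its arXiv version.

\section{Twisted Weyl algebras}

This section sets up the algebras and computes the commutator.

A \emph{$\sigma$-derivation} is an $R$-linear map $d:A\to A$ such that $d(ab)=d(a)b+\sigma(a)d(b)$ for all $a,b\in A$.
It satisfies $d(1)=0$.

\begin{dfn}
An element $x\in A$ is a \emph{weak coordinate} for $\sigma$ if there is exactly one $\sigma$-derivation $\partial_\sigma$ with $\partial_\sigma(x)=1$.
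It is a \emph{weak $q$-coordinate} if, in addition, $\sigma(x)=qx+h$ with $q,h\in R$.
\end{dfn}

The condition used in \cite{LQ} is the following.
View $P:=A\otimes_RA$ as an $A$-algebra through the left factor, and write $\tilde a:=1\otimes a$ and $\xi:=\tilde x-x$.
Let $J_i$ be the ideal generated by all the $\tilde a-\sigma^i(a)$.
Then $x$ is a \emph{twisted coordinate} if, for every $n$, the $A$-module $P/J_0\cdots J_n$ is free on $1,\xi,\ldots,\xi^n$.

\begin{lem}\label{weak}
A twisted coordinate is a weak coordinate.
\end{lem}

\begin{proof}
The $R$-linear maps $d:A\to A$ correspond to the $A$-linear forms $\tilde d:a\tilde b\mapsto a\,d(b)$ on $P$.
The elements $\tilde b-b$ span $J_0$ over $A$, because $\tilde a(\tilde b-b)=(\widetilde{ab}-ab)-b(\tilde a-a)$.
Hence $J_0J_1$ is spanned by the products $(\tilde a-\sigma(a))(\tilde b-b)$.
If $d(1)=0$, the value of $\tilde d$ on such a product is $d(ab)-d(a)b-\sigma(a)d(b)$.
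The $\sigma$-derivations therefore correspond to the linear forms on $P/J_0J_1=A\oplus A\xi$ that vanish at $1$, and $d(x)=\tilde d(\xi)$.
\end{proof}

Until the end of section \ref{powers}, we fix a weak $q$-coordinate $x$ for $\sigma$.

The \emph{twisted Weyl algebra} is the Ore extension $\D_\sigma=\bigoplus_{k\geq0}A\partial_\sigma^k$, in which
\begin{equation}\label{ore}
\forall a\in A,\quad\partial_\sigma a=\sigma(a)\partial_\sigma+\partial_\sigma(a).
\end{equation}
It has the following universal property (\cite{GW}, chapter 2).
If a ring $B$ contains $A$ and $E\in B$ satisfies $Ea=\sigma(a)E+\partial_\sigma(a)$ for all $a\in A$, then there is a unique $A$-linear ring homomorphism $\D_\sigma\to B$ sending $\partial_\sigma$ to $E$.
In particular, $\D_\sigma$ acts on $A$.
We write $\varphi(a)$ for the action and $\varphi a$ for the product, so that $\varphi(1)$ is the constant term of $\varphi$.
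The \emph{ideal filtration} is given by $K_\sigma^n:=\bigoplus_{k\geq n}A\partial_\sigma^k$.

We set $y:=\sigma(x)-x$ and $T=T_\sigma:=1+y\partial_\sigma$.
From $\sigma^k(x)=q^kx+(k)_qh$, we get
\begin{equation}\label{iterates}
\sigma^k(x)-x=(k)_q\,y\quad\text{and}\quad\partial_\sigma(\sigma^k(x))=q^k.
\end{equation}
We also have, for all $a\in A$,
\begin{equation}\label{shift}
\sigma(a)=a+y\partial_\sigma(a)=T(a)\quad\text{and}\quad Ta=\sigma(a)T.
\end{equation}
The first identity comes from expanding both sides of $\partial_\sigma(ax)=\partial_\sigma(xa)$, and the second one then follows from \eqref{ore}.

The \emph{Pincherle derivative} of an element $\varphi$ of $\D_\sigma$, or of $\mathrm{End}_R(A)$, is
\[
\pi(\varphi):=\varphi x-x\varphi.
\]
The map $\pi$ is $A$-linear and vanishes on $A$.

\begin{lem}\label{commutator}
For $k\geq1$, we have $\partial_\sigma^kx=\sigma^k(x)\partial_\sigma^k+(k)_q\partial_\sigma^{k-1}$.
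Equivalently,
\[
\pi(\partial_\sigma^k)=(k)_q\,(\partial_\sigma^{k-1}+y\partial_\sigma^k).
\]
\end{lem}

\begin{proof}
The case $k=1$ is \eqref{ore}.
Multiplying the formula for $k$ on the left by $\partial_\sigma$ and using \eqref{iterates}, we find
$\partial_\sigma^{k+1}x=\sigma^{k+1}(x)\partial_\sigma^{k+1}+(q^k+(k)_q)\partial_\sigma^k$,
which is the formula for $k+1$.
The two forms are equivalent by \eqref{iterates}.
\end{proof}

\section{Formal confluence for one twist}

We now expand twisted operators in powers of the usual derivative and find their lowest terms.

Let $\hD:=\prod_{j\geq0}A\partial^j$, with the topology defined by the submodules $\hK^n:=\prod_{j\geq n}A\partial^j$.
When $x$ is also a usual coordinate, this is the completed Weyl algebra $\hD_{A/R}$ of \cite{LQ}.
Only its structure of filtered $A$-module is involved, so we may treat $\partial$ as a symbol.

\begin{dfn}
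The \emph{expansion} of an element $\varphi$ of $\D_\sigma$, or of $\mathrm{End}_R(A)$, is
\[
c(\varphi):=\sum_{j=0}^\infty\frac{\pi^j(\varphi)(1)}{j!}\,\partial^j\in\hD.
\]
\end{dfn}

The map $c$ is $A$-linear.
Once $x$ is fixed, $c(\varphi)$ depends only on the action of $\varphi$ on $A$.

\begin{rmk}
This is the canonical map of \cite{LQ}.
By construction (see lemma 7.2 and the proof of theorem 8.3 there), that map sends $\varphi$ to the series that induces the same linear form as $\tilde\varphi$ on $A[\xi]$, the $\partial^j/j!$ being dual to the $\xi^j$.
This series is $\sum_j\tilde\varphi(\xi^j)\partial^j/j!$, and the binomial formula gives
\[
\tilde\varphi(\xi^j)=\sum_{i=0}^j\binom ji(-x)^{j-i}\varphi(x^i)=\pi^j(\varphi)(1).
\]
\end{rmk}

\begin{prop}[Triangularity]\label{triangular}
For all $k\geq0$, we have
\[
c(\partial_\sigma^k)\equiv\frac{(k)_q!}{k!}\,\partial^k\mod\hK^{k+1}.
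\]
Hence $c$ respects the filtrations.
For $N\geq0$, the induced map
\[
c_N:\D_\sigma/K_\sigma^{N+1}\to\hD/\hK^{N+1}
\]
is bijective if $(N)_q!$ is invertible in $A$, and is not surjective otherwise.
\end{prop}

\begin{proof}
By lemma \ref{commutator}, $\pi$ sends $a\partial_\sigma^i+K_\sigma^{i+1}$ into $(i)_q\,a\partial_\sigma^{i-1}+K_\sigma^i$ for $i\geq1$ and $a\in A$.
The constant term of $\pi^j(\partial_\sigma^k)$ is therefore $0$ for $j<k$ and $(k)_q!$ for $j=k$.
This proves the congruence.
Thus $c_N$ is given by a square triangular matrix with diagonal entries $(k)_q!/k!$ for $0\leq k\leq N$.
Its determinant is invertible exactly when $(N)_q!$ is.
Finally, a surjective square matrix has a right inverse, hence an invertible determinant.
\end{proof}

We deduce theorem 8.3 of \cite{LQ}.
It is stated there for a $q$-divisible $R$, in which case the two situations below are those where the $q$-characteristic of $A$ is $0$ and $p$ respectively.
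We denote by $\overline\D_\sigma$ the image of $\D_\sigma$ in $\mathrm{End}_R(A)$, which is the ring of small twisted differential operators.

\begin{thm}[Confluence for one twist]\label{first}
The filtered map $c:\D_\sigma\to\hD$ has the following properties.
\begin{enumerate}
\item If $(k)_q\in A^\times$ for all $k\geq1$, then $c$ is injective with dense image, and $c^{-1}(\hK^n)=K_\sigma^n$ for all $n$.
\item If $(p)_q=0$ in $A$ and $(p-1)_q!\in A^\times$ for some $p\geq1$, then $c$ has kernel $K_\sigma^p$ and induces an isomorphism $\D_\sigma/K_\sigma^p\simeq\hD/\hK^p$.
When $x$ is a twisted coordinate, we also have $\D_\sigma/K_\sigma^p\simeq\overline\D_\sigma$.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertion holds because every $c_N$ is bijective and $\bigcap_nK_\sigma^n=0$.

In the second case, $c_{p-1}$ is bijective, so that $\ker c\subset K_\sigma^p$.
Lemma \ref{commutator} shows that $\pi(\partial_\sigma^p)=0$ and that $K_\sigma^p$ is stable under $\pi$.
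Its elements have no constant term, whence $c(K_\sigma^p)=0$.

An operator that acts as zero on $A$ lies in $\ker c$.
It remains to see that $\partial_\sigma^p$ acts as zero when $x$ is a twisted coordinate.
Let $P$ act on $\D_\sigma$ by $a\tilde b\cdot\varphi=a\varphi b$.
By \eqref{ore}, the ideal $J_k$ sends operators of degree at most $k$ to operators of degree less than $k$.
Hence $J_0\cdots J_p$ kills $\partial_\sigma^p$.
So does $\xi$, which acts as $\pi$.
Since $P=A+\xi P+J_0\cdots J_p$, we get $\partial_\sigma^pb\in A\partial_\sigma^p$ for all $b\in A$.
Taking constant terms gives $\partial_\sigma^p(b)=0$.
\end{proof}

The explicit formulas of \cite{LQ} can be read off in the same way.

\begin{xmps}\leavevmode
\begin{enumerate}
\item We have $\pi(\partial_\sigma)=T$ and, by \eqref{shift}, $\pi(T^m)=(\sigma^m(x)-x)T^m$ and $T^m(1)=1$.
Therefore
\begin{equation}\label{explicit}
c(\partial_\sigma)=\sum_{j=1}^\infty\frac{y^{j-1}}{j!}\,\partial^j
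\quad\text{and}\quad
c(T^m)=\sum_{j=0}^\infty\frac{(\sigma^m(x)-x)^j}{j!}\,\partial^j.
\end{equation}
\item If $N\geq1$ and $(N)_q!$ is invertible, set
\begin{equation}\label{log}
L_N:=\sum_{k=1}^N\frac{(-y)^{k-1}}{(k)_q}\,\partial_\sigma^k.
\end{equation}
By lemma \ref{commutator}, the sum $\pi(L_N)$ telescopes to $1-(-y)^N\partial_\sigma^N$.
Hence $c(L_N)\equiv\partial$ modulo $\hK^{N+1}$.
\end{enumerate}
\end{xmps}

\section{Powers of the twist}\label{powers}

In this section we map $\D_{\sigma^m}$ to $\D_\sigma$.
The image of $\partial_{\sigma^m}$ should be the quotient of $T^m-1$ by $\sigma^m(x)-x=(m)_q\,y$.
A geometric sum performs the division by $y$, even if $y$ is a zero divisor.

\begin{lem}\label{geometric}
For $m\geq0$, the element $F_m:=\sum_{i=0}^{m-1}\partial_\sigma T^i$ of $\D_\sigma$ satisfies $T^m=1+yF_m$, $F_m(x)=(m)_q$ and
\begin{equation}\label{leibniz}
\forall a\in A,\quad F_ma=\sigma^m(a)F_m+F_m(a).
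\end{equation}
\end{lem}

\begin{proof}
The first identity holds because $y\partial_\sigma=T-1$.
Let $a\in A$ and $b_i:=\partial_\sigma(\sigma^i(a))$.
By \eqref{shift}, we have $F_m(a)=\sum_{i<m}b_i$ and $yb_i=\sigma^{i+1}(a)-\sigma^i(a)$.
When $a=x$, we have $b_i=q^i$, which gives the second identity.
In general,
\begin{align*}
\partial_\sigma T^ia
&=\sigma^{i+1}(a)\,\partial_\sigma T^i+b_iT^i\\
&=\sigma^{i+1}(a)(F_{i+1}-F_i)+b_i(1+yF_i)\\
&=\sigma^{i+1}(a)F_{i+1}-\sigma^i(a)F_i+b_i,
\end{align*}
and summing over $0\leq i<m$ gives \eqref{leibniz}.
\end{proof}

Note that, if $x$ is a weak coordinate for $\sigma^m$, then it is a weak $q^m$-coordinate for it.

\begin{prop}[Transition maps]\label{transition}
Let $m\geq1$.
Assume that $(m)_q\in R^\times$ and that $x$ is also a weak coordinate for $\sigma^m$.
Then there is a unique $A$-linear ring homomorphism
\[
\iota_{\sigma,m}:\D_{\sigma^m}\to\D_\sigma,\qquad\partial_{\sigma^m}\mapsto E:=F_m/(m)_q.
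\]
It is compatible with the actions on $A$ and sends $T_{\sigma^m}$ to $T^m$.
If the hypotheses hold for $ml$ as well, then $\iota_{\sigma,m}\circ\iota_{\sigma^m,l}=\iota_{\sigma,ml}$.
\end{prop}

\begin{proof}
Applying both sides of \eqref{leibniz} to an element of $A$ shows that $E$ acts as a $\sigma^m$-derivation.
Since $E(x)=1$, this derivation is $\partial_{\sigma^m}$.
Now \eqref{leibniz} reads $Ea=\sigma^m(a)E+\partial_{\sigma^m}(a)$, and the universal property provides $\iota_{\sigma,m}$.
The actions agree because they agree on generators.
The element $T_{\sigma^m}=1+(m)_q\,y\,\partial_{\sigma^m}$ goes to $1+yF_m=T^m$.

For the last assertion, $(l)_{q^m}$ is invertible since it divides $(ml)_q$.
Thus $\iota_{\sigma^m,l}$ is defined, and the composite sends $\partial_{\sigma^{ml}}$ to
\[
\frac1{(l)_{q^m}}\sum_{j=0}^{l-1}ET^{mj}
=\frac1{(ml)_q}\sum_{j=0}^{l-1}\sum_{i=0}^{m-1}\partial_\sigma T^{i+mj}
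=\frac{F_{ml}}{(ml)_q}.\qedhere
\]
\end{proof}

\begin{rmk}
When $(m)_q!$ is invertible, this is the map of proposition 8.5 of \cite{LQ}.
Indeed, write $E=\sum_{k=0}^me_k\partial_\sigma^k$, so that $e_0=E(1)=0$.
Comparing coefficients in $Ex=\sigma^m(x)E+1$ by means of lemma \ref{commutator} gives $e_1=1$ and $(k+1)_q\,e_{k+1}=(\sigma^m(x)-\sigma^k(x))e_k$ for $1\leq k<m$.
Hence
\[
E=\sum_{k=1}^m\frac1{(k)_q!}\left(\prod_{i=1}^{k-1}(\sigma^m(x)-\sigma^i(x))\right)\partial_\sigma^k,
\]
which is the formula that defines the map there.
\end{rmk}

\section{Formal confluence for a system of roots}

It remains to put propositions \ref{triangular} and \ref{transition} together.

Let $S$ be a non empty set of positive integers, filtering for division.
Let $\underline\sigma=\{\sigma_n\}_{n\in S}$ and $\underline q=\{q_n\}_{n\in S}$ be \emph{systems of roots} of $\sigma$ and of $q\in R$.
This means that the $\sigma_n$ are $R$-algebra endomorphisms of $A$ with $\sigma_n^n=\sigma$, that the $q_n\in R$ satisfy $q_n^n=q$, and that
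\[
\sigma_{mn}^m=\sigma_n\quad\text{and}\quad q_{mn}^m=q_n\quad\text{whenever } n,mn\in S.
\]
We assume that $x\in A$ is a weak $q_n$-coordinate for $\sigma_n$, for every $n\in S$.
By lemma \ref{weak}, this holds when $A$ is a $\underline q$-$R$-algebra in the sense of \cite{LQ}.
Following that paper, we call $\underline q$ \emph{admissible} if $(n)_{q_n}\in R^\times$ for all $n\in S$, and \emph{strongly admissible} if $(n)_{q_n}!\in R^\times$ for all $n\in S$.

Suppose that $\underline q$ is admissible.
If $n,mn\in S$, then $(m)_{q_{mn}}$ divides $(mn)_{q_{mn}}$ and is therefore invertible.
By proposition \ref{transition}, the maps $\iota_{\sigma_{mn},m}:\D_{\sigma_n}\to\D_{\sigma_{mn}}$ are defined and form a direct system.

\begin{dfn}
The \emph{rooted Weyl algebra} is $\D_{\underline\sigma}:=\varinjlim_{n\in S}\D_{\sigma_n}$.
\end{dfn}

For a strongly admissible system, the last remark shows that this agrees with definition 9.10 of \cite{LQ}.

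\begin{thm}[Confluence for a system of roots]\label{main}
If $\underline q$ is admissible, then the expansion maps define an $A$-linear map
\[
c:\D_{\underline\sigma}\to\hD.
\]
Its image is dense if and only if, for every $N\geq0$, there exists $n\in S$ such that $(N)_{q_n}!$ is invertible in $A$.
In particular, the image is dense when $\underline q$ is strongly admissible and $S$ is infinite.
\end{thm}

\begin{proof}
The transition maps preserve the action on $A$, and the expansion depends only on this action.
Hence $c$ passes to the limit.

Density means that $\D_{\underline\sigma}\to\hD/\hK^{N+1}$ is surjective for every $N$.
Since the target is finitely generated and the limit is filtered, this map is surjective if and only if its restriction to some $\D_{\sigma_n}$ is.
By proposition \ref{triangular}, this happens exactly when $(N)_{q_n}!$ is invertible in $A$.
If $\underline q$ is strongly admissible, any $n\geq N$ in $S$ will do, because $(N)_{q_n}!$ divides $(n)_{q_n}!$.
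\end{proof}

We also obtain corollary 9.14 of \cite{LQ}.

\begin{cor}
Assume that $\underline q$ is strongly admissible, that $S$ is infinite and that $\sigma_n(x)-x\in A^\times$ for all $n\in S$.
Then the series
\[
\sum_{j=0}^\infty\frac{(\sigma_n^m(x)-x)^j}{j!}\,\partial^j,\qquad n\in S,\ m\geq0,
\]
span a dense submodule of $\hD$.
\end{cor}

\begin{proof}
By \eqref{shift}, $\sum_mAT_{\sigma_n}^m$ is a subring of $\D_{\sigma_n}$.
It contains $A$ and $\partial_{\sigma_n}=(\sigma_n(x)-x)^{-1}(T_{\sigma_n}-1)$, so it is the whole ring.
By \eqref{explicit}, the given series therefore span the image of $c$.
\end{proof}

\begin{xmps}
We take $A=R[x,x^{-1}]$ and $\sigma_n(x)=q_nx$, with $q_n$ and $q_n-1$ invertible.
Then $x$ is a weak coordinate, with $\partial_{\sigma_n}=((q_n-1)x)^{-1}(\sigma_n-1)$.
\begin{enumerate}
\item Let $R=\mathbb C$, let $S$ be the set of powers of an integer $p\geq2$, and choose compatible primitive $pn$-th roots of unity $q_n$.
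This system is strongly admissible, and \eqref{log} gives an explicit approximation of the derivative:
\[
\partial=\lim_{n\in S}\ c\left(\sum_{k=1}^n\frac{(1-q_n)^k}{1-q_n^k}\,x^{k-1}\partial_{\sigma_n}^k\right).
\]
\item Let $R=\mathbb C[\varepsilon]/(\varepsilon^2)$ and multiply each $q_n$ of the first example by $1+\varepsilon/n$.
The new system is still strongly admissible, so the image of $c$ is dense.
Now $(pn)_{q_n}=p\varepsilon/(q_n-1)$ is neither zero nor invertible, and this case is not covered by theorem 9.13 of \cite{LQ}.
\item Let $R=\mathbb C$, let $S$ be the set of odd positive integers and let $q_n=-1$ for all $n$.
The system is admissible and $S$ is infinite, but $(2)_{q_n}=0$ for every $n$, so the image of $c$ is not dense.
\end{enumerate}
\end{xmps}

\end{document}
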